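\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathfrak G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\chap}[1]{\bigskip\begin{center}\large\bfseries #1\end{center}}

\title{Screenings, weights, and the Lie--de Rham cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Table of Contents}\end{center}

\noindent 1. Introduction\\
\textbf{Chapter 1. Products of cocycles}\\
2. The Leibniz rule and a toy example\\
3. Free fields\\
\textbf{Chapter 2. Virasoro algebra}\\
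4. Screening charges\\
\textbf{Chapter 3. Affine Lie algebras}\\
5. Bosonization\\
6. Screening currents

\section*{\S1. Introduction}

Feigin and Fuchs \cite{FF} obtained homomorphisms between Fock modules of the Virasoro algebra by integrating a product of $p$ screening operators over a $p$-dimensional cycle. Ginzburg and Schechtman found that the integrand is one component of a $p$-cocycle with values in a twisted de Rham complex, so that a cycle of dimension $m$ gives a class in $\Ext^{p-m}$. Their main theorem asserts this for the Virasoro algebra and for affine Lie algebras \cite[Theorems 7.8, 9.16, 11.13]{GS}. We give a short proof of it (Theorems 4.3 and 6.5). It covers every simple Lie algebra $\g$, every noncritical level, every highest weight and every sequence of screenings.

Everything follows from two equations for a single screening operator $S(z)$ and its companions $S(x;z)$:
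\[
[x,S(z)]=\pa_zS(x;z),\qquad [x,S(y;z)]-[y,S(x;z)]=S([x,y];z).
\]
They define a $1$-cocycle, and the $p$-cocycle is a product of $p$ of these. For the Virasoro algebra the equations are immediate, so the work lies in the affine case. There $S(z)$ is the vertex operator of a vector $s$ attached to a simple root $\al_i$, and both equations reduce to
\[
X_0s=TX_1s\qquad(X\in\g),\tag{1.1}
\]
where $T$ is the translation operator. The solutions $X$ of (1.1) form a subalgebra. For reasons of weight it contains the Cartan subalgebra and the generators $e_j$. For $X=f_j$ the difference of the two sides is then invariant under the maximal unipotent group. It vanishes because \emph{$\al_i-\al_j$ is not a root} and the level is noncritical. The argument never uses the formula for the current $f_j(z)$, even for $\mathfrak{sl}_2$.

In \cite{GS} the operator products of the affine generators with the screening currents are computed for $\mathfrak{sl}_2$ and otherwise quoted from Feigin--Frenkel and Bouwknegt--McCarthy--Pilch; see \cite{FeFr,BMP}, and \cite{Ku} for arbitrary $\g$. De Boer--Feh\'er \cite{dBF} and Petersen--Rasmussen--Yu \cite{PRY} verify these products directly from explicit formulas for the currents. Frenkel \cite[\S\S6--8]{Fr} computes for $\mathfrak{sl}_2$ and then applies semi-infinite parabolic induction; the recent supersymmetric version \cite{I} also reduces to rank one. Given the products, \cite{GS} define the companions recursively on a free Lie algebra, and descend to $\hat\g$ by using a generic highest weight and continuity. Our proof of (1.1) replaces both the computation of the products and the descent. The Cartan cocycle and the multi-point Virasoro calculation of \cite[\S4, 6.12]{GS} are not needed either.

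Several ingredients are known. The product structure is implicit in the formulas of \cite{GS}. Lemma 6.2 is an elementary form of the fact that the kernel of a screening charge is a vertex subalgebra. The description of degree one by vector fields and forms is standard for chiral differential operators \cite{GMS}. Closed formulas for the companions appear in \cite[(54)]{PRY}. What we have not found elsewhere is the proof of (1.1) in 5.4 and 6.3, although arguments by weight and invariance are familiar from the construction of Wakimoto modules.

We quote only the existence of the modules that occur in the theorem (4.1, 5.2) and the general rules of free field calculus (3.2, 3.3). None of these concerns screenings. Two points in the statement of \cite{GS} need a precise reading. The tensor product with the de Rham complex has to be completed (3.3). Also, the normally ordered product of screenings has to mean their composition divided by its scalar multivalued factor. For the Virasoro algebra and for $\widehat{\mathfrak{sl}}_2$ this is the usual normal ordering. In higher rank, discarding the $\beta\gamma$-contractions as well would make the statement false (6.7).

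\chap{Chapter 1. Products of cocycles}

\section*{\S2. The Leibniz rule and a toy example}

\no{2.1.} Let $\G$ be a complex Lie algebra. For a complex $(K,d'')$ of $\G$-modules, $C^\bullet(\G;K)$ denotes the total cochain complex. Its differential on $\Hom(\Lambda^m\G,K)$ is $D=d'+(-1)^md''$, where $d'$ is the Koszul differential.

Let $M,M'$ be $\G$-modules and $c\in\C$. A \emph{screening pair} from $M$ to $M'$ consists of series $S(z)$ and $S(x;z)$ in $z^c\Hom(M,M')[[z,z^{-1}]]$, the second linear in $x\in\G$, such that
\begin{gather*}
[x,S(z)]=\pa_zS(x;z),\tag{a}\\
[x,S(y;z)]-[y,S(x;z)]=S([x,y];z).\tag{b}
\end{gather*}
Take for $K$ the de Rham complex of such series, with $\G$ acting by commutators. Then (a) and (b) are the two components of the equation
\[
D\omega=0,\qquad \omega=S(z)\,dz+S(\,\cdot\,;z).
\]

\no{2.2.} Let $S_j$ be a screening pair from $M_j$ to $M_{j-1}$ in the variable $z_j$, for $j=1,\dots,p$, and let $\omega_j$ be its $1$-cocycle. Series in different variables can be composed coefficient by coefficient. So we may form the cup product $\omega_1\cdots\omega_p$, treating Lie algebra $1$-cochains and the $dz_j$ as odd. Its value on $x_1\wedge\dots\wedge x_m$ is
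\[
\begin{split}
\sum_{j_1<\dots<j_m}\ \sum_{\sigma\in\Sigma_m}&(-1)^{\sum_t(j_t-t)}\operatorname{sgn}(\sigma)\\
&\times S_1(z_1)\cdots S_{j_t}(x_{\sigma(t)};z_{j_t})\cdots S_p(z_p)
\bigwedge_{j\notin\{j_1,\dots,j_m\}}dz_j .
\end{split}
\]
Here companions stand in all the positions $j_1,\dots,j_m$. The number $j_t-t$ counts the differentials to the left of position $j_t$. This is the sum, with the same signs, that appears in \cite[3.11, 9.14, 11.11]{GS}.

\no{2.3. Lemma.} $D(\omega_1\cdots\omega_p)=0$.

\begin{proof}
Commutators and the de Rham differential obey the Leibniz rule. Hence $D$ is a graded derivation of the cup product, and it kills each factor.
\end{proof}

\no{2.4. Toy example.} This example is not used later. Let $\G$ be a symmetrizable Kac--Moody algebra. Identify the Verma module $M(\lambda)$ of highest weight $\lambda-\rho$ with $U\n_-$. Each $x\in\G$ then acts by an operator which is an affine function of $\lambda$. Put $l=\lambda(h_i)$, and for $n\ge0$ let $V_n\colon M(\lambda-l\al_i)\to M(\lambda)$ be right multiplication by $f_i^n$.

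On the hyperplane $l=n$ the vector $f_i^n$ is singular and $V_n$ is a homomorphism. Therefore $[x,V_n]=(l-n)V_n(x)$, with $V_n(x)$ independent of $\lambda$. The cochain $V_n(\cdot)$ is a coboundary off the hyperplane, hence a cocycle for all $\lambda$. Thus $\sum V_nz^{l-n-1}$ and $\sum V_n(x)z^{l-n}$ form a screening pair. Lemma 2.3, applied along a reduced word, gives \cite[Theorem 3.12]{GS}.

\section*{\S3. Free fields}

\no{3.1.} Let $\h$ be a finite-dimensional space with a nondegenerate symmetric form $\kappa$. For $\mu,\chi\in\h^*$ define $\mu^\sharp\in\h$ by $\kappa(\mu^\sharp,\cdot)=\mu$, and put $\langle\mu,\chi\rangle=\chi(\mu^\sharp)$. Let $I$ be a finite set, possibly empty. Consider the fields
\[
b(H;z)=\sum_n b_n(H)z^{-n-1},\quad a_\al(z)=\sum_n a_{\al,n}z^{-n-1},\quad a^*_\al(z)=\sum_n a^*_{\al,n}z^{-n},
\]
where $H\in\h$ and $\al\in I$. The only nonzero commutators of their modes are
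\[
[b_n(H),b_{-n}(H')]=n\kappa(H,H'),\qquad [a_{\al,n},a^*_{\al,-n}]=1 .
\]
The Fock module $W_\mu$ is generated by a vector $v_\mu$. This vector is killed by the $a_{\al,0}$ and by all modes of positive index, and $b_0(H)v_\mu=\mu(H)v_\mu$. Giving $v_\mu$ degree $0$ and a mode of index $n$ degree $-n$, we get $W_\mu=\bigoplus_{d\ge0}W_\mu^d$.

The \emph{translation operator} $T$ on $W_\mu$ has degree $1$. It is defined by $Tv_\mu=b_{-1}(\mu^\sharp)v_\mu$ and by $[T,\phi(z)]=\pa_z\phi(z)$ for each of the fields above.

\no{3.2.} Each $u\in W_\mu$ has a vertex operator $\Y(u;z)\colon W_\chi\to z^{\langle\mu,\chi\rangle}W_{\chi+\mu}((z))$. For $u=v_\mu$ it is
\[
z^{\langle\mu,\chi\rangle}e^{\mu}\exp\Big(-\sum_{n<0}\frac{b_n(\mu^\sharp)}nz^{-n}\Big)\exp\Big(-\sum_{n>0}\frac{b_n(\mu^\sharp)}nz^{-n}\Big),
\]
where $e^\mu$ sends $v_\chi$ to $v_{\chi+\mu}$ and commutes with all modes except the $b_0(H)$. For a monomial $u$, replace $v_\mu$ by this series, replace $b_{-n-1}(H)$, $a_{\al,-n-1}$, $a^*_{\al,-n}$ by $\pa_z^n/n!$ of the corresponding field, and order normally.

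For $A\in W_0$ write $\Y(A;z)=\sum A_{(n)}z^{-n-1}$. We use the standard translation and commutator formulas (see \cite{DL,FB}):
\begin{gather*}
\Y(Tu;z)=\pa_z\Y(u;z),\qquad [A_{(n)},T]=nA_{(n-1)},\tag{a}\\
[A_{(n)},\Y(u;z)]=\sum_{j\ge0}\binom nj z^{n-j}\,\Y(A_{(j)}u;z).\tag{b}
\end{gather*}

\no{3.3.} Fix $\chi,\mu_1,\dots,\mu_p\in\h^*$. Put $W=W_\chi$, $W'=W_{\chi+\sum\mu_j}$, and
\[
\Phi=\prod_jz_j^{\langle\mu_j,\chi\rangle}\prod_{j<l}(z_j-z_l)^{\langle\mu_j,\mu_l\rangle},\qquad
\delta=\prod_jz_j\prod_{j<l}(z_j-z_l).
\]
The \emph{twisted de Rham complex} $\Omega^\bullet$ consists of the forms with coefficients in $\C[[z_1,\dots,z_p]][\delta^{-1}]$. Its differential is $d''=d+d\log\Phi\wedge$. We write $W'\hat\otimes\Omega^\bullet$ for the same complex with coefficients in $W'[[z_1,\dots,z_p]][\delta^{-1}]$.

For $u_j\in W_{\mu_j}$ and $w\in W$ we have
\[
\Y(u_1;z_1)\cdots\Y(u_p;z_p)\,w\ \in\ \Phi\cdot W'[[z_1,\dots,z_p]][\delta^{-1}],\tag{a}
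\]
the right side being expanded in $|z_1|>\dots>|z_p|$. Indeed, Wick's theorem writes the product as $\Phi$ times a finite sum of normally ordered terms, with coefficients polynomial in the $(z_j-z_l)^{-1}$. A normally ordered term applied to $w$ has its exponents bounded below.

\no{3.4. Proposition.} \emph{Let $\G$ act on the Fock modules. Let $S_1,\dots,S_p$ be screening pairs as in 2.2, with $M_j=W_{\chi+\mu_{j+1}+\dots+\mu_p}$. Suppose that $S_j(z)$ and all $S_j(x;z)$ are $\C[z,z^{-1}]$-linear combinations of vertex operators of vectors in $W_{\mu_j}$. Then
\[
V=\Phi^{-1}\omega_1\cdots\omega_p=(V^{0p},\dots,V^{p0})
\]
is a $p$-cocycle in $C^\bullet(\G;\Hom(W,W'\hat\otimes\Omega^\bullet))$. It induces maps}
\[
H^m(\Omega^\bullet)^*\longrightarrow\Ext_\G^{p-m}(W,W'),\qquad 0\le m\le p.
\]

\begin{proof}
By 3.3(a), $V$ lies in the stated complex. Multiplication by $\Phi$ followed by expansion is injective, commutes with $\G$, and turns $d''$ into $d$. So $DV=0$ by Lemma 2.3.

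To pair $V$ with functionals on $\Omega^\bullet$ we remove the completion. Give $z_j$ and $dz_j$ degree $1$. The homogeneous components $\eta_n$ of any $\eta\in W'\hat\otimes\Omega^\bullet$ lie in the ordinary tensor product $W'\otimes\Omega^\bullet$. Let $\epsilon$ be the degree of $\Phi$, and let $\iota$ be contraction with $\sum z_j\pa_{z_j}$. By Cartan's formula, $d''\iota+\iota d''$ multiplies $\eta_n$ by $n+\epsilon$. Hence $\eta\mapsto\sum_{n\ne-\epsilon}(n+\epsilon)^{-1}\iota\eta_n$ is a $\G$-linear homotopy between the identity and the projection $\pi\colon\eta\mapsto\eta_{-\epsilon}$ (which is zero if $\epsilon\notin\Z$).

So $\pi V$ is a cocycle cohomologous to $V$ which needs no completion. Its components define maps $(\Omega^m)^*\to C^{p-m}(\G;\Hom(W,W'))$. The equation $D\pi V=0$ says that these commute with the differentials up to sign. Now pass to cohomology.
\end{proof}

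\chap{Chapter 2. Virasoro algebra}

\section*{\S4. Screening charges}

\no{4.1.} Take $I=\emptyset$, $\h=\C H$, $\kappa(H,H)=2$, and write $b_n=b_n(H)$. Identify $\beta\in\C$ with the functional $H\mapsto2\beta$, so that $\langle\beta,\chi\rangle=2\beta\chi$. For $\al_0\in\C$, the operators
\[
L_n=\tfrac14\sum_{j+l=n}{:}b_jb_l{:}-\al_0(n+1)b_n
\]
make each $W_\chi$ a module over the Virasoro algebra $\mathrm{Vir}$, of central charge $1-24\al_0^2$ \cite{FF}. Here $L_n=A_{(n+1)}$ for $A=(\frac14b_{-1}^2+\al_0b_{-2})v_0$.

Let $\beta$ be either root of $\beta^2-2\al_0\beta=1$. Put
\[
S(z)=\Y(v_\beta;z),\qquad S(L_n;z)=z^{n+1}S(z),
\]
and let the companion of the central element be zero.

\no{4.2. Lemma.} \emph{These series form a screening pair from $W_\chi$ to $W_{\chi+\beta}$, for every $\chi$.}

\begin{proof}
The formula for $L_n$ gives $L_{-1}v_\beta=\beta b_{-1}v_\beta=Tv_\beta$, $L_0v_\beta=v_\beta$, and $L_nv_\beta=0$ for $n>0$. By 3.2,
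\[
[L_n,S]=z^{n+1}\pa_zS+(n+1)z^nS=\pa_z(z^{n+1}S).
\]
It follows that $[L_n,z^{m+1}S]-[L_m,z^{n+1}S]=(n-m)z^{n+m+1}S$.
\end{proof}

Proposition 3.4 now gives the first half of the main theorem.

\no{4.3. Theorem.} \emph{Let $\al_0,\chi\in\C$, and let each of $\mu_1,\dots,\mu_p$ be a root of $\beta^2-2\al_0\beta=1$. Then $V=\Phi^{-1}\omega_1\cdots\omega_p$ is a $p$-cocycle in
\[
C^\bullet\big(\mathrm{Vir};\Hom(W_\chi,W_{\chi+\sum\mu_j}\hat\otimes\Omega^\bullet)\big).
\]
It induces maps $H^m(\Omega^\bullet)^*\to\Ext^{p-m}_{\mathrm{Vir}}(W_\chi,W_{\chi+\sum\mu_j})$ for $0\le m\le p$.}\qed

\no{4.4.} The center acts trivially on the coefficients, and $V$ vanishes when an argument is central. So $V$ is also a cocycle of the Witt algebra. By 2.2,
\[
V^{m,p-m}(L_{n_1}\wedge\dots\wedge L_{n_m})=\iota_m\cdots\iota_1V^{0p},
\]
where $\iota_t$ is contraction with $\sum_jz_j^{n_t+1}\pa_{z_j}$. These are the components of \cite[7.7]{GS} multiplied by $(-1)^{m(m+1)/2}$. That factor only changes the sign convention for the total complex.

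\chap{Chapter 3. Affine Lie algebras}

\section*{\S5. Bosonization}

\no{5.1.} Let $\g=\n_-\oplus\h\oplus\n$ be a simple Lie algebra, with Chevalley generators $e_i,h_i,f_i$, simple roots $\al_i$ and positive roots $\Delta_+$. Let $(\cdot,\cdot)$ be the normalized invariant form and $h^\vee$ the dual Coxeter number. Fix $\nu\ne0$ and put $k=\nu^2-h^\vee$. The affine algebra $\hat\g$ is spanned by the $X_n$ ($X\in\g$, $n\in\Z$) and a central element $\mathbf 1$, with
\[
[X_n,Y_m]=[X,Y]_{n+m}+nk(X,Y)\delta_{n+m,0}\mathbf 1 .
\]
In \S3 take $I=\Delta_+$ and $\kappa=\nu^2(\cdot,\cdot)|_\h$.

Let $N$ be the unipotent group with Lie algebra $\n$. Choose coordinates $y_\al$ ($\al\in\Delta_+$) on $N$, with $y_\al$ of weight $-\al$, and put $\pa_\al=\pa/\pa y_\al$. Under left translations $e_i$ acts by a vector field $\sum_\al P^i_\al(y)\pa_\al$. We scale the coordinates so that $P^i_{\al_i}=1$.

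\no{5.2.} Wakimoto modules are defined by the following theorem of Feigin and Frenkel (\cite{FeFr}, \cite[Theorem 5.1]{Fr}). \emph{There is a linear map $\g\to W_0^1$ whose vertex operators $X(z)=\sum X_nz^{-n-1}$ make every $W_\chi$ a $\hat\g$-module, with $\mathbf 1$ acting as the identity, and such that}
\begin{align*}
e_i(z)&=\sum_\al{:}P^i_\al(a^*(z))\,a_\al(z){:}\,,\tag{a}\\
H(z)&=-\sum_\al\al(H)\,{:}a^*_\al(z)a_\al(z){:}+b(H;z)\qquad(H\in\h),\tag{b}\\
f_i(z)&=\sum_\al{:}R^i_\al(a^*(z))\,a_\al(z){:}+c_i\,\pa_za^*_{\al_i}(z)+b(h_i;z)\,a^*_{\al_i}(z)\tag{c}
\end{align*}
\emph{for some polynomials $R^i_\al$ and constants $c_i$.} We use (c) only in 6.6, to compare a constant with \cite{GS}.

\no{5.3.} Fix $\mu$ and write $v=v_\mu$. Identify $a^*_{\al,0}$ with $y_\al$, $a_{\al,-1}$ with $\pa_\al$, and $a^*_{\al,-1}$ with $dy_\al$. Then
\[
W^0_\mu=\C[N]\,v,\qquad
W^1_\mu=\Vect(N)\,v\ \oplus\ \Omega^1(N)\,v\ \oplus\ \C[N]\,b_{-1}(\h)\,v.\tag{a}
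\]
By 5.2(b), the weight of a vector under the operators $H_0$ is $\mu$ plus its natural weight as a function, vector field or form.

A normally ordered monomial kills $W^1_\mu$ if its positive indices add up to more than $1$. So on $W_\mu^1$ formula 5.2(a) gives, with summation over $\al,\sigma,\tau\in\Delta_+$,
\[
e_{i,0}=P^i_\al\,a_{\al,0}
+(\pa_\sigma P^i_\al)\big(a^*_{\sigma,-1}a_{\al,1}+a_{\al,-1}a^*_{\sigma,1}\big)
+(\pa_\sigma\pa_\tau P^i_\al)\,a^*_{\sigma,-1}a^*_{\tau,1}a_{\al,0}.
\]
Here $a_{\al,0}=\pa/\pa y_\al$, $a_{\al,1}=\pa/\pa a^*_{\al,-1}$ and $a^*_{\al,1}=-\pa/\pa a_{\al,-1}$. The first two terms are the coordinate expression of a Lie derivative. Thus:

\smallskip\noindent(b)\quad\emph{On $W^1_\mu$, the operator $e_{i,0}$ is the Lie derivative along $e_i$ on each of the three summands, plus a map $\Vect(N)v\to\Omega^1(N)v$.}

\no{5.4. Lemma.} \emph{Let $u\in W^1_\mu$ have weight $\mu+\lambda$, where $\lambda\notin\pm\Delta_+$. If $e_{l,0}u=0$ for all $l$ and $H_1u=0$ for all $H\in\h$, then $u=0$.}

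\begin{proof}
The $e_l$ generate $\n$. So a tensor field on $N$ killed by their Lie derivatives is left-invariant, and is determined by its value at the identity. Hence the weights of such vector fields lie in $\Delta_+$, the weights of such $1$-forms lie in $-\Delta_+$, and such functions are constant.

By 5.3(b), the vector field component of $u$ is invariant. It has weight $\lambda$, so it is zero. By 5.3(b) again, the other two components are then invariant. Therefore the $1$-form component is zero, and $u=b_{-1}(H')v$ for some $H'\in\h$. Finally, 5.2(b) gives $0=H_1u=\kappa(H,H')v$ for all $H$. Since $\kappa$ is nondegenerate, $H'=0$.
\end{proof}

\section*{\S6. Screening currents}

\no{6.1.} Fix $i$ and put $v=v_{-\al_i}$. Let $\xi_i$ be the left-invariant vector field on $N$ equal to $-\frac12(\al_i,\al_i)\pa_{\al_i}$ at the identity. It has weight $\al_i$, so the vector
\[
s=\xi_iv\in W^1_{-\al_i}
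\]
has weight $0$. Its vertex operator is the usual $i$th \emph{screening current}. We put
\[
S_i(z)=\Y(s;z),\qquad S_i(X_n;z)=z^n\,\Y(X_1s;z),\qquad S_i(\mathbf 1;z)=0.
\]
Define a linear map $Q\colon\g\to W^1_{-\al_i}$ by
\[
Q(X)=X_0s-TX_1s .
\]

\no{6.2. Lemma.} \emph{If $Q(X)=0$, then for all $Y\in\g$}
\begin{gather*}
X_0Y_1s-Y_0X_1s=[X,Y]_1s,\tag{a}\\
X_1Q(Y)=0,\qquad X_0Q(Y)=Q([X,Y]).\tag{b}
\end{gather*}
\emph{In particular, $\ker Q$ is a Lie subalgebra of $\g$.}

\begin{proof}
By 3.2(a), $T$ commutes with the zero modes of the currents. For the same reason $Y_1Tw=Y_0w$ whenever $Y\in\g$ and $w$ has degree $0$, since then $Y_1w=0$. Using $X_0s=TX_1s$, we get
\[
[X,Y]_1s=X_0Y_1s-Y_1TX_1s=X_0Y_1s-Y_0X_1s,
\]
which is (a). By (a),
\begin{align*}
X_1Q(Y)&=[X,Y]_1s+Y_0X_1s-X_0Y_1s=0,\\
X_0Q(Y)&=[X,Y]_0s+T(Y_0X_1s-X_0Y_1s)=Q([X,Y]).\qedhere
\end{align*}
\end{proof}

\no{6.3. Theorem.} \emph{$X_0s=TX_1s$ for all $X\in\g$.}

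\begin{proof}
All weights of $\C[N]v$ and of $\Omega^1(N)v$ lie in $-\al_i-\Z_{\ge0}\Delta_+$. The vectors $H_1s$ and $e_{l,1}s$ belong to the first space. Since $\xi_i$ is invariant, 5.3(b) shows that $e_{l,0}s$ belongs to the second. These three vectors have weights $0$, $\al_l$, $\al_l$, so they vanish. Also $H_0s=0$. Hence $\ker Q$ contains $\h$ and all the $e_l$.

Let $u=Q(f_j)$. By 6.2(b),
\[
H_0u=-\al_j(H)u,\qquad e_{l,0}u=\delta_{lj}Q(h_j)=0,\qquad H_1u=0 .
\]
The difference $\lambda=\al_i-\al_j$ is not a root, so $u=0$ by Lemma 5.4. Thus the subalgebra $\ker Q$ contains all the Chevalley generators.
\end{proof}

\no{6.4. Corollary.} \emph{For every $\chi$, the series $S_i(z)$ and $S_i(x;z)$ form a screening pair for $\hat\g$ from $W_\chi$ to $W_{\chi-\al_i}$.}

\begin{proof}
For reasons of degree, $X_ns=0$ for $n\ge2$ and $X_nY_1s=0$ for $n\ge1$. So 3.2 and Theorem 6.3 give
\begin{align*}
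[X_n,S_i(z)]&=z^n\Y(TX_1s;z)+nz^{n-1}\Y(X_1s;z)=\pa_zS_i(X_n;z),\\
[X_n,S_i(Y_m;z)]&=z^{n+m}\,\Y(X_0Y_1s;z).
\end{align*}
The first line is 2.1(a). The second line and 6.2(a) give 2.1(b).
\end{proof}

Proposition 3.4 now gives the second half of the main theorem.

\no{6.5. Theorem.} \emph{Let $\nu\ne0$ and $\chi\in\h^*$. Let $\al_{i_1},\dots,\al_{i_p}$ be any sequence of simple roots, with sum $\al$. Let $\omega_j$ be the $1$-cocycle of $S_{i_j}(z_j)$, and twist $\Omega^\bullet$ by
\[
\Phi=\prod_jz_j^{-(\chi,\al_{i_j})/\nu^2}\prod_{j<l}(z_j-z_l)^{(\al_{i_j},\al_{i_l})/\nu^2}.
\]
Then $V=\Phi^{-1}\omega_1\cdots\omega_p$ is a $p$-cocycle in
\[
C^\bullet\big(\hat\g;\Hom(W_\chi,W_{\chi-\al}\hat\otimes\Omega^\bullet)\big).
\]
It induces maps $H^m(\Omega^\bullet)^*\to\Ext^{p-m}_{\hat\g}(W_\chi,W_{\chi-\al})$ for $0\le m\le p$.}\qed

\no{6.6.} Let us check that our companions are those of \cite{GS}. Write $S_i(X;z)=\Y(X_1s;z)$ for $X\in\g$. The vector $X_1s$ vanishes by weight for $X=e_j$, for $X=h_j$, and for $X=f_j$ with $j\ne i$. Also by weight, $f_{i,1}s=cv$ for some $c\in\C$. Theorem 6.3 gives
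\[
f_{i,0}s=cTv=-c\,\nu^{-2}\cdot\tfrac12(\al_i,\al_i)\,b_{-1}(h_i)v .
\]
By 5.2(c), the only term of $f_{i,0}$ containing $b_{-1}$ is $b_{-1}(h_i)a^*_{\al_i,1}$. It sends $s$ to $\frac12(\al_i,\al_i)b_{-1}(h_i)v$. Hence $c=-\nu^2$, and
\[
S_i(e_j;z)=S_i(h_j;z)=0,\qquad S_i(f_j;z)=-\delta_{ij}\,\nu^2\,\Y(v;z).
\]
These are the initial values of \cite[11.4, 11.6]{GS}, and the recursion used there is 2.1(b). So Corollary 6.4 proves \cite[Theorem 11.8]{GS}, together with the operator products quoted in \cite[11.5]{GS}.

Since $Y_1s$ has degree $0$, identity 6.2(a) can also be written as
\[
X(z)S_i(Y;w)-Y(z)S_i(X;w)=\frac{S_i([X,Y];w)}{z-w}+\text{regular terms}.
\]
This is \cite[Conjecture 11.9]{GS}. It could also be deduced from \cite[Theorem 11.8]{GS} and the explicit formula \cite[(54)]{PRY}.

\no{6.7. Remark.} For the Virasoro algebra and for $\widehat{\mathfrak{sl}}_2$, no field $a^*$ occurs in the screenings or their companions. Division by $\Phi$ is then the same as full normal ordering, with the powers $z_j^{\langle\mu_j,\chi\rangle}$ omitted. In higher rank the two operations differ, and the colons in \cite[11.11]{GS} must be read as division by $\Phi$.

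To see this, take $\g=\mathfrak{sl}_3$, with coordinates in which $\xi_1=-\pa_1$ and $\xi_2=-\pa_2-y_1\pa_3$. The index $3$ stands for $\al_1+\al_2$. Then $\Phi^{-1}S_1(z_1)S_2(z_2)$ is the fully normally ordered product plus the term
\[
R=\frac{a_3(z_2)\,U}{z_1-z_2},\qquad U=\Phi^{-1}\Y(v_{-\al_1};z_1)\Y(v_{-\al_2};z_2).
\]
The companions of $H_1$ vanish for $H\in\h$, so the cocycle condition requires $V^{02}$ to commute with $H_1$. The composition $S_1(z_1)S_2(z_2)$ does commute with $H_1$. But $[H_1,R]=-\al_1(H)\,a_3(z_2)U$, which is nonzero when $\al_1(H)\ne0$. So the term $R$ cannot be dropped.

\end{document}
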